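\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\P{\mathbf P}
\def\LP{\mathbb P}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cJ{\mathcal J}
\def\cS{\mathcal S}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Var{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[From planar VMB to Leray solutions of NSFM]{From the planar Vlasov-Maxwell-Boltzmann system to Leray solutions of the Navier-Stokes-Fourier-Maxwell system: large data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov-Maxwell-Boltzmann system for hard spheres in the diffusive scaling, with two space and three velocity variables. The initial fluctuation and electromagnetic field may be arbitrarily large, and at the fluid scale they are bounded only in $L^2$. We ask that they vary slowly on the scale of the mean free path and be close to local equilibrium. We prove that strong solutions exist up to any prescribed time when the Knudsen number $\eps$ is small, and that the flow is Lipschitz in $L^2$ uniformly in $\eps$. As $\eps\to0$ the solutions converge strongly to a Leray solution of the two-fluid incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law. Every datum of finite energy has exactly one Leray solution, and each of these solutions is such a limit.
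\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The scaled VMB system}
Consider a dilute plasma made of two species of hard spheres with equal masses and opposite charges. In the diffusive scaling of \cite{AS}, the densities $F^\pm(t,x,v)$ and the field $(E,B)(t,x)$ solve the Vlasov-Maxwell-Boltzmann (VMB) system
\begin{equation}\label{VMBF}
\left\{\begin{aligned}
&\partial_tF^\pm+\tfrac1\eps v\cdot\nabla F^\pm\pm\big(E+\tfrac1\eps v\times B\big)\cdot\nabla_vF^\pm=\tfrac1{\eps^2}Q(F^\pm,F^++F^-),\\
&\partial_tE-\curl B=-\tfrac1{\eps^2}\textstyle\int(F^+-F^-)v\,dv,\qquad \partial_tB+\curl E=0,\\
&\dv E=\tfrac1\eps\textstyle\int(F^+-F^-)\,dv,\qquad\dv B=0 .
\end{aligned}\right.
\end{equation}
Here $\eps$ is the Knudsen number and $Q$ is the Boltzmann operator with kernel $|(v-v_*)\cdot\omega|$. We work in the plane: $x\in\R^2$, $v\in\R^3$, $\nabla=(\partial_1,\partial_2,0)$, and all vector fields keep three components.

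Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F^\pm=M+\eps\sqrt Mf^\pm$. We write $f=(f^+,f^-)$, $Z=(E,B)$ and $W=(f,E,B)$. Define the operator $L$ and the symmetric bilinear map $\Gamma$ by
\begin{align*}
(Lf)^\pm&=-M^{-1/2}\big\{2Q(\sqrt Mf^\pm,M)+Q(M,\sqrt M(f^++f^-))\big\},\\
\Gamma(f,f)^\pm&=M^{-1/2}Q(\sqrt Mf^\pm,\sqrt M(f^++f^-)).
\end{align*}
With $q_0=\operatorname{diag}(1,-1)$, $q_1=(1,-1)$, $q_2=(1,1)$ and $\psi=v\sqrt Mq_1$, put
\[
\cK_Bf=-q_0(v\times B)\cdot\nabla_vf,\qquad \cJ_Ef=-q_0E\cdot(\nabla_v-\tfrac v2)f,
\]
and $N(W,\widetilde W)=\Gamma(f,\tilde f)+\cK_B\tilde f+\eps\cJ_E\tilde f$. Then \eqref{VMBF} takes the form
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\eps\partial_tf+v\cdot\nabla f+\eps^{-1}Lf=E\cdot\psi+N(W,W),\\
&\partial_tE-\curl B=-j,\qquad\partial_tB+\curl E=0,\qquad\dv E=n,\qquad\dv B=0,
\end{aligned}\right.
\end{equation}
where $n=\langle f,\sqrt Mq_1\rangle$, $j=\eps^{-1}\langle f,\psi\rangle$, and $\langle\cdot,\cdot\rangle$ is the product of $L^2_v$. The orthogonal projection on $\ker L$ is
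\[
\P f=\big\{\big(\rho+u\cdot v+\tfrac12\theta(|v|^2-3)\big)q_2+\tfrac12nq_1\big\}\sqrt M ,
\]
and $f^\perp=f-\P f$. We shall often use that $\cK_B$ is skew-adjoint and that
\begin{equation}\label{KP}
\cK_B\P f=(u\times B)\cdot\psi,\qquad \psi\perp\ker L .
\end{equation}

\subsection{Hydrodynamic limits of the VMB system}
The formal limit of \eqref{VMB} is the two-fluid incompressible Navier-Stokes-Fourier-Maxwell (NSFM) system with Ohm's law,
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla\pi=\tfrac12(nE+j\times B),&&\dv u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\rho+\theta=0,\\
&\partial_tE-\curl B=-j,\qquad\partial_tB+\curl E=0,&&\dv E=n,\quad\dv B=0,\\
&J:=j-nu=\sigma\big(E+u\times B-\tfrac12\nabla n\big).
\end{aligned}\right.
\end{equation}
The positive constants $\mu,\kappa,\sigma$ are given in \eqref{coef}.

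For a neutral gas, the program of Bardos, Golse and Levermore \cite{BGL} aimed at deriving Leray's solutions from the Boltzmann equation for data of any size. It was completed by Golse and Saint-Raymond \cite{GS}. For strong solutions, the small data theorem of Bardos and Ukai \cite{BU} was extended to large smooth data in \cite{GT} and to data of low regularity in \cite{CGT}. Kim and La \cite{KL} reach rough solutions of the planar Euler equations from mollified kinetic data.

Less is known for \eqref{VMB}. Ars\'enio and Saint-Raymond \cite{AS} start from renormalized solutions and prove conditional convergence to dissipative solutions of \eqref{NSFM}, a notion weaker than Leray's. The theory of strong solutions goes back to Guo \cite{Guo} and Jang \cite{Jang}. Jiang and Luo \cite{JLuo} proved estimates uniform in $\eps$, and the limit \eqref{NSFM}, for hard spheres. A Hilbert expansion is used in \cite{JLZ}. Jiang and Lei \cite{JLei} treated soft potentials, and further kernels and the one-species model are covered in \cite{XZGW,LXZ}. The uniform estimates in these works are for data that are small in a Sobolev space of high order.

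As explained in \cite{JLei}, one obstacle lies in the limit system. Its energy gives no compactness for $B$, so the product $j\times B$ is out of control. For the simpler Navier-Stokes-Maxwell system, which has no charge $n$ and has $j=\sigma(E+u\times B)$, Masmoudi \cite{Mas} obtained global planar solutions for fields in $H^s$, $s>0$; see also \cite{GIM,AG}. Miao and Zheng \cite{MZ} have recently proved that this simpler system is well posed in the planar energy space.

Here we derive, in the plane, all the Leray solutions of the full system \eqref{NSFM} from \eqref{VMB}. The result is of Type I in the terminology of \cite{JLei}: the bounds are proved on the kinetic solutions, and no solution of the fluid system is used to obtain them.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2_x$ or $L^2_{x,v}$. We write $\|\cdot\|_p$ for $L^p_x$, and $\|\cdot\|_{q,p}$ for $L^q_tL^p_x$ on the time interval under discussion.
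\item For a function of $v$, $|g|$ is its $L^2_v$ norm. With $\nu=\langle v\rangle$, we set $|g|_\nu=|\nu^{1/2}g|$, $|g|_{1/\nu}=|\nu^{-1/2}g|$ and $|g|_{H^1_\nu}=|g|_\nu+|\nabla_vg|_\nu$. Velocity norms are taken first, so that $\|g\|_{q,p,\nu}=\||g|_\nu\|_{q,p}$.
\item $D=\eps\nabla$, $\partial^\alpha_\beta=D^\alpha\partial_v^\beta$, and $\|g\|_{H^m_\eps}=\sum_{|\alpha|+|\beta|\le m}\|\partial^\alpha_\beta g\|$. The space $H^m_{\eps,\nu}$ is defined in the same way with $|\cdot|_\nu$.
\item $\Lambda=(1-\eps^2\Delta)^{1/2}$, and $\Pi$ is a smooth Fourier cutoff equal to $1$ for $\eps|\xi|\le1$ and to $0$ for $\eps|\xi|\ge2$.
\item $\LP=I-\nabla\Delta^{-1}\dv$ is the Leray projection, and $w^h=(w_1,w_2,0)$.
\item Constants implied by $\lesssim$ do not depend on $\eps$.
\end{itemize}

\subsection{The structure}
Section 2 states the theorems. Section 3 proves two bilinear estimates for approximate solutions of \eqref{NSFM}. Section 4 contains the uniform estimates for \eqref{VMB}, and Section 5 the passage to the limit. The appendix deals with the collision operator, local existence and the macroscopic dissipation.

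\section{Main results}

\subsection{The uniform estimates}
Fix $R>0$ and $0<a\le1$. We consider data $W^{in}$ that satisfy the two Gauss laws and
\begin{equation}\label{H}
\|\nu^2f^{in}\|_{H^4_\eps}+\|Z^{in}\|_{H^4_\eps}\le R,\qquad
\|\eps\nabla W^{in}\|+\|(f^{in})^\perp\|\le R\eps^a .
\end{equation}
The number $R$ may be as large, and $a$ as small, as one likes. Every space derivative in \eqref{H} carries a factor $\eps$, so no norm $H^s_x$ with $s>0$ need be bounded. The second condition says that the local Knudsen number is small.

\begin{theorem}\label{T1}
For all $R,T>0$ and $0<a\le 1$ there are $\eps_0,C>0$ with the following property. If $\eps\le\eps_0$ and \eqref{H} holds, then \eqref{VMB} has a unique solution $W\in C([0,T];H^3_\eps)$ with $f\in L^2(0,T;H^3_{\eps,\nu})$, and
\begin{equation}\label{unif}
\|W\|_{\infty,2}+\eps^{-1}\|f^\perp\|_{2,2,\nu}+\|\P f\|_{4,4}\le C .
\end{equation}
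Any two such solutions satisfy
\begin{equation}\label{lip}
\|W_1-W_2\|_{\infty,2}\le C\|W_1^{in}-W_2^{in}\| .
\end{equation}
\end{theorem}

\subsection{The limits}
A \emph{finite-energy datum} for \eqref{NSFM} is an element $(u,\theta,n,E,B)$ of $L^2(\R^2)$ with $\dv u=\dv B=0$ and $\dv E=n$. A \emph{Leray solution} is a distributional solution, weakly continuous in $L^2$, with $\nabla u,\nabla\theta,J\in L^2((0,T)\times\R^2)$ for all $T$, such that for all $t$
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\big(2\mu\|\nabla u\|^2+\sigma^{-1}\|J\|^2\big)\le\mathcal E(0),\qquad \mathcal E=\|u\|^2+\tfrac14\|n\|^2+\tfrac12\|Z\|^2 .
\end{equation}

\begin{theorem}\label{T2}
Let $W^{in}_\eps$ satisfy \eqref{H} with fixed $R$ and $a$, and let $W_\eps^{in}\to W^{in}$ in $L^2$. Then \eqref{NSFM} has a unique Leray solution $(u,\theta,n,E,B)$ with datum
\[
\big(\LP u^{in},\ \tfrac35\theta^{in}-\tfrac25\rho^{in},\ n^{in},\ E^{in},\ B^{in}\big).
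\]
For every $T$, the whole family of solutions of \eqref{VMB} converges as $\eps\to0$:
\begin{align*}
(\LP u_\eps,n_\eps,E_\eps,B_\eps)&\to(u,n,E,B)&&\text{in }C([0,T];L^2),\\
(\nabla\LP u_\eps,j_\eps)&\to(\nabla u,j)&&\text{in }L^2((0,T)\times\R^2),\\
f_\eps&\to\big\{\big(u\cdot v+\tfrac12\theta(|v|^2-5)\big)q_2+\tfrac12nq_1\big\}\sqrt M&&\text{in }L^2(0,T;L^2_{loc}(\R^2;L^2_v)).
\end{align*}
\end{theorem}

Neither $\dv u^{in}=0$ nor $\rho^{in}+\theta^{in}=0$ is assumed, so large acoustic waves are allowed.

\begin{theorem}\label{T3}
Every finite-energy datum generates exactly one global Leray solution of \eqref{NSFM}. This solution is a limit as in Theorem \ref{T2}, with kinetic data that are local Maxwellians. It is continuous in $L^2$ and satisfies \eqref{EI} with equality. The map from data to solutions is Lipschitz from bounded sets of $L^2$ to $C([0,T];L^2)$.
\end{theorem}

We do not treat three space dimensions, soft potentials or general renormalized solutions. The lifespan in Theorem \ref{T1} tends to infinity as $\eps\to0$, but we do not claim that it is infinite for fixed $\eps$.

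\subsection{The idea and the outline of the proof}

\subsubsection{The difficulty}
Let $(g,E',B')$ be a derivative of a solution, or the difference of two solutions, with velocity $u'$ and current $j'$. Its energy identity contains the terms
\[
\int j'\cdot(u\times B')\qquad\text{and}\qquad\int u'\cdot(j\times B').
\]
For small smooth data one puts $u$ and $u'$ in $L^2_tL^\infty_x$. At the level of the energy they are only in $L^2_tH^1_x$, and $H^1(\R^2)\not\subset L^\infty$.

\subsubsection{The bilinear estimates}
We use instead that $B'$ solves Maxwell's equations. It can stay on a peak of $|u|$ only if the peak moves at the speed of light, and there the Lorentz force damps $u$ relative to the velocity of the wave. The idea of measuring $u$ against the energy transport velocity of a free wave, in a localized energy identity, is due to Miao and Zheng \cite{MZ}. We need such an estimate in the presence of the charge, the convection current $nu$ and error terms, and we prove it in full in Section 3. The energy of \eqref{NSFM} does not control $\nabla n$, which has to be bounded in the same argument.

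\subsubsection{The kinetic estimates}
We assume a priori that the derivatives $(\eps\nabla)^\alpha W$ are smaller than a power of $\eps$. The acoustic waves then disperse, and the moments of $f$ solve \eqref{NSFM} up to small errors. Section 3 therefore applies to these moments. It yields an $L^2$ estimate for the \emph{kinetic} linearized system, with a constant that depends only on $R$, $T$ and $a$. This estimate improves the a priori assumption and gives \eqref{lip}.

\subsubsection{The limits}
Applied to a solution and its translates, \eqref{lip} gives the missing compactness of the electromagnetic field.

\section{Bilinear estimates for approximate NSFM flows}

In this section time intervals start at $0$ and have length at most $T$. Let $h_\tau$ be the kernel of $e^{\tau\Delta}$ on $\R^2$, and $\cG_t=\int_0^th_\tau\,d\tau$. Then
\[
-\Delta\cG_t=\delta_0-h_t,\qquad|\nabla\cG_t(x)|\lesssim|x|^{-1},\qquad 1+\cG_t(x)\approx1+\log_+(\sqrt t/|x|).
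\]
The kernel $\cG_t$ is bounded in $L^s$ for $1\le s<\infty$, and $\nabla\cG_t$ is bounded in $L^s$ for $1\le s<2$. We set
\[
[w](t)=\|e^{t\Delta}w(t)\|_\infty+\|\nabla w(t)\|,\qquad\tn w=\|[w]\|_{L^2_t}+\|w\|_{4,4},
\]
and $\Var_\tau w=e^{\tau\Delta}|w|^2-|e^{\tau\Delta}w|^2$.

\subsection{Estimates for the heat kernel}
\begin{lemma}\label{heat}
\begin{itemize}
\item[(i)] If $\partial_tm-c\Delta m=\dv(g_1+g_2)$ with $c>0$, then
\[\|m\|_{4,4}\lesssim\|m(0)\|+\|g_1\|_{2,2}+\|g_2\|_{4,4/3}.\]
\item[(ii)] Let $\partial_tw+\mathcal Aw=\mathcal B(\dv g_1+g_2)$, where $\mathcal A$ is a skew-adjoint and $\mathcal B$ a bounded matrix Fourier multiplier. Then, uniformly in $\mathcal A$,
\[\|e^{t\Delta}w(t)\|_{2,\infty}\lesssim\|w(0)\|+\|g_1\|_{2,2}+\|g_2\|_{2,1}.\]
\item[(iii)] $\|\Var_\tau w\|_\infty^{1/2}\lesssim\tau^{-1/2}\sup_y\int_{|x-y|<\sqrt\tau}|\nabla w|\,dx\lesssim\|\nabla w\|$. In particular $e^{t\Delta}|w|^2\lesssim[w]^2$.
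\end{itemize}
\end{lemma}
\begin{proof}
(i) For $m(0)$ and $g_1$ use the energy estimate and Ladyzhenskaya's inequality. For $g_2$ use $\|\Delta^{-1}\dv g_2\|_4\lesssim\|g_2\|_{4/3}$ and maximal regularity in $L^4_{t,x}$.

(ii) On the Fourier side,
\[
\|e^{t\Delta}w(t)\|_\infty\lesssim\int e^{-t|\xi|^2}|\hat w(0,\xi)|\,d\xi+\frac1t\int_0^t(\|g_1\|+\|g_2\|_1).
\]
The last term is handled by Hardy's inequality. For the other, square and integrate in $t$. The resulting kernel $(|\xi|^2+|\eta|^2)^{-1}$ is homogeneous of degree $-2$, and by Schur's test it is bounded on $L^s(\R^2)$ for $1<s<\infty$.

(iii) By scaling take $\tau=1$. On a unit disc, the $L^2$ oscillation of $w$ is bounded by $C\|\nabla w\|_{L^1}$. Hence the means of $w$ on two unit discs at distance $d$ differ by at most $C(1+d)$ times the supremum. Now sum against the Gaussian.
\end{proof}

The weighted energy will be built from the following symmetric operators. Fix $t>0$ and a centre $y$. Write $\cG=\cG_t(\cdot-y)$, $w_\tau=(e^{\tau\Delta}w)(y)$, and
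\[
\mathcal Hw=\int_0^th_\tau(\cdot-y)\,w_\tau\,d\tau,\qquad\Phi u=\cG u+\mathcal Hu^h,\qquad\Psi n=\cG n-\mathcal Hn .
\]
The term $\mathcal Hu^h$ makes up for the part of the logarithm that $\LP$ removes.

\begin{lemma}\label{mult}
Let $\dv u=0$, let $c=c^h$ be a constant vector, and let $2<s<\infty$. Uniformly in $t$ and $y$,
\begin{gather}
|\LP\Phi u-\cG u|\lesssim[u](1+\cG)^{1/2},\qquad|2\LP(\cG c)-\cG c|\lesssim|c|,\label{m1}\\
\|\LP\Phi u-\cG u\|_s\lesssim\|u\|_s,\qquad\|\mathcal Hn\|_s\lesssim\|n\|_s,\qquad\|\nabla\Psi n-\cG\nabla n\|\lesssim\|\nabla n\|.\label{m2}
\end{gather}
\end{lemma}
\begin{proof}
By scaling take $t=1$ and $y=0$. Let $\Omega_w(\tau)^4=\int h_\tau|w-w_\tau|^4$. By Bernstein's inequalities, a Littlewood-Paley piece $w^k$ of frequency $k$ contributes at most $C\min\{k\sqrt\tau,(k\sqrt\tau)^{-1/2}\}\|\nabla w^k\|$ to $\Omega_w(\tau)$. Schur's test gives
\begin{equation}\label{osc}
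\int_0^\infty\Omega_w(\tau)^2\,\frac{d\tau}\tau\lesssim\|\nabla w\|^2 .
\end{equation}
We have $\LP\Phi u-\cG u=\int_0^1(I_\tau+I'_\tau)\,d\tau$, where
\[
I_\tau=-\nabla\Delta^{-1}\big(\nabla h_\tau\cdot(u-u_\tau)\big),\qquad I'_\tau=(2\LP-I)(h_\tau u_\tau^h).
\]
The function $\nabla h_1\cdot(u-u_1)$ is a divergence, so it has mean zero. Its $L^4$ norm with any polynomial weight is $O(\Omega_u(1))$. Thus $|I_1|\lesssim\Omega_u(1)(1+|x|^2)^{-1}$, and by scaling $|I_\tau|\lesssim\Omega_u(\tau)(\tau+|x|^2)^{-1}$. By \eqref{osc} and Cauchy-Schwarz,
\[
\int_0^1|I_\tau|\,d\tau\lesssim\|\nabla u\|(1+\cG)^{1/2}.
\]
On horizontal vectors the symbol of $2\LP-I$ has zero angular mean. Hence $(2\LP-I)(h_1c)$ is smooth, vanishes at the origin and is $O(|x|^{-2})$. By scaling,
\[
|(2\LP-I)(h_\tau c)|\lesssim|c|\,|x|\,(\sqrt\tau+|x|)^{-3}.
\]
Integration in $\tau$ gives the second bound in \eqref{m1}. It also gives the first, because $|u_\tau|\lesssim[u](1+|\log\tau|)^{1/2}$ for $\tau\le1$, by Cauchy-Schwarz on the Fourier side.

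The kernel of $\mathcal H$ is $O((|x|^2+|x'|^2)^{-1})$, so $\mathcal H$ is bounded on $L^s$. So is the map $u\mapsto\LP(\cG u)-\cG u=-\nabla\Delta^{-1}(u\cdot\nabla\cG)$, by the dual form of Hardy's inequality in $L^{s'}$, $s'<2$.

Finally $\nabla\Psi n-\cG\nabla n=\int_0^1g_\tau\,d\tau/\tau$ with $g_\tau=\tau(n-n_\tau)\nabla h_\tau$. For $\tau\le\tau'$,
\[
|(g_\tau,g_{\tau'})|\le\|g_\tau\|_{4/3}\|g_{\tau'}\|_4\lesssim(\tau/\tau')^{1/4}\,\Omega_n(\tau)\Omega_n(\tau').
\]
Schur's test and \eqref{osc} finish the proof.
\end{proof}

\subsection{The interaction of two electromagnetic waves}
A \emph{wave} is a solution $Z=(E,B)\in C_tL^2$ of
\[
\partial_tE-\curl B=-j,\qquad\partial_tB+\curl E=0,\qquad\dv B=0,
\]
for which $\|Z\|_*=\|Z(0)\|+\|j\|_{1,2}$ is finite. It is \emph{free} if $j=0$ and $\dv E=0$.

The gradient parts of $E(0)$ and $j$ do not affect $B$. By Duhamel's formula, therefore, $|B(t)|\le|B_0(t)|+\int|B_s(t)|\,ds$, where $B_0$ and $B_s$ belong to free waves of norms at most $\|Z(0)\|$ and $\|j(s)\|$. Hence a weighted Lebesgue estimate for the magnetic field of free waves extends to all waves. We call this \emph{transference}.

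Let $e=\frac12|Z|^2$ and $S=(E\times B)^h$. Then $|S|\le e$ and $\partial_te+\dv S=-j\cdot E$. For a free wave one also has $\partial_tS+\dv\mathsf T=0$, with $|\mathsf T|\lesssim e$.

\begin{lemma}\label{inter}
For a wave $Z$ and a free wave $Z'$,
\[
\iiint\cG_t(x-y)\big\{e(t,x)e'(t,y)-S(t,x)\cdot S'(t,y)\big\}\,dx\,dy\,dt\lesssim\|Z\|_*^2\|Z'\|_*^2 .
\]
\end{lemma}
\begin{proof}
Normalize both norms to $1$, and call $q$ the expression in braces. It is a nonnegative quadratic form in $Z'$. Since $\cG_t(x)\lesssim1+\sum_{k\ge0}1_{|x|<2^{-k}}$, it suffices to prove
\begin{equation}\label{near}
\iiint_{|x-y|<r}q\lesssim r^{1/2},\qquad 0<r\le1 .
\end{equation}
A free wave is a superposition of plane waves, and a plane wave moving in the direction $\omega'$ has $S'=e'\omega'$. Sort the directions into $O(r^{-1/2})$ arcs of length at most $\sqrt r$, with centres $\omega$. This gives an orthogonal decomposition $Z'=\sum Z'_\omega$ into real free waves. Put
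\[
g_\omega=e-\omega\cdot S\ge0,\qquad g'_\omega=e'_\omega-\omega\cdot S'_\omega\ge0 .
\]
By Plancherel's theorem, $\int g'_\omega\,dy\lesssim r\|Z'_\omega\|^2$.

We have $ee'_\omega-S\cdot S'_\omega=eg'_\omega+g_\omega e'_\omega-(\omega e-S)\cdot(\omega e'_\omega-S'_\omega)$. Also $|\omega e-S|^2\le2eg_\omega$, and likewise for $Z'_\omega$. Cauchy-Schwarz for the form $q$ then gives
\[
q\lesssim r^{-1/2}\sum_\omega\big(eg'_\omega+g_\omega e'_\omega\big).
\]
The terms $eg'_\omega$ contribute $O(r^{1/2})$ to \eqref{near}.

For the others, cut space-time into the slabs $\Sigma_k=\{kr\le\omega\cdot x-t<(k+1)r\}$. For a bounded Lipschitz function $\zeta$ of $\omega\cdot x-t$,
\[
\frac d{dt}\int\zeta e=-\int\dot\zeta g_\omega-\int\zeta\,j\cdot E,\qquad\frac d{dt}\int\zeta e'_\omega=-\int\dot\zeta g'_\omega .
\]
In the first identity take $\dot\zeta=1_{\Sigma_k}$ and $0\le\zeta\le r$. This gives $\iint_{\Sigma_k}g_\omega\lesssim r$. In the second take cutoffs $\zeta_k\ge0$ equal to $1$ on $\Sigma_{k-1}\cup\Sigma_k\cup\Sigma_{k+1}$, with bounded overlap and $|\dot\zeta_k|\le1/r$. This gives $\sum_k\sup_t\int\zeta_ke'_\omega\lesssim\|Z'_\omega\|^2$. Therefore
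\[
\iiint_{|x-y|<r}g_\omega(t,x)\,e'_\omega(t,y)\lesssim r\|Z'_\omega\|^2,
\]
and \eqref{near} follows by summing in $\omega$.
\end{proof}

\subsection{The weighted energy estimate}
Consider a divergence-free field $u$, a function $n$, and a wave $Z$ with current $j$, such that
\begin{equation}\label{app}
\left\{\begin{aligned}
&\partial_tu-\mu\Delta u=\LP\big(-u\cdot\nabla u+\tfrac12(nE+j\times B)+\dv r_1\big),\\
&\partial_tn+\dv j=0,\qquad J:=j-nu=\sigma\big(E+u\times B-\tfrac12\nabla n\big)+r_2 .
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{key}
Let $2<p<\infty$. Assume that $(u,n,Z)\in C_tH^3$, that $r_i\in C_tH^2$, and that $\|r_i\|_{2,2}+\|r_i\|_{2,p}\le1$. Then
\begin{equation}\label{fl}
\|(u,n,Z)\|_{\infty,2}+\|(\nabla u,\nabla n,j)\|_{2,2}\lesssim1,
\end{equation}
and for every wave $Z'$ and every function $w$,
\begin{equation}\label{bil}
\big\||u||B'|\big\|_{2,2}\lesssim\|Z'\|_*,\qquad\iint|w||j||B'|\,dx\,dt\lesssim\tn w\,\|Z'\|_* .
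\end{equation}
The constants depend only on $T$, $p$ and a bound for $\|(u,n,Z)(0)\|$.
\end{proposition}

\begin{proof}
\emph{Step 1: unweighted bounds.} The energy identity for \eqref{app} is
\begin{equation}\label{en}
\tfrac d{dt}\mathcal E+2\mu\|\nabla u\|^2+\sigma^{-1}\|J\|^2=\sigma^{-1}(J,r_2)-2(\nabla u,r_1).
\end{equation}
It bounds $\|(u,n,Z)\|_{\infty,2}$, $\|(\nabla u,J)\|_{2,2}$ and $\|u\|_{4,4}$. Since
\[
\partial_tn-\tfrac\sigma2\Delta n=-\dv(\sigma E+r_2)-\dv(nu+\sigma u\times B),
\]
Lemma \ref{heat}(i) bounds $\|n\|_{4,4}$, and hence $\|j\|_{2,2}$ and $\|Z\|_*$. Lemma \ref{heat}(ii) then gives $\tn u\lesssim1$.

Let $K$ be the supremum of $\iint|u|^2e'$ over free waves with $\int e'=1$. It is finite because $u$ is bounded. By Ohm's law and transference,
\begin{equation}\label{nK}
\|\nabla n\|_{2,2}^2\lesssim1+K .
\end{equation}
We write $k(t)$ for any nonnegative function, independent of the centre $y$, with $\int k\,dt\lesssim1+K^{2/3}$. By \eqref{nK} this includes $\|\nabla n\|^{4/3}$, and the product of $\|\nabla n\|$ with any function bounded in $L^2_t$.

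\emph{Step 2: a fixed centre.} Define the nonnegative quantities
\[
Q_u(t,y)=(u,\Phi u)=\int_0^t\big(e^{\tau\Delta}|u|^2+|e^{\tau\Delta}u^h|^2\big)(y)\,d\tau,\qquad Q_n(t,y)=(n,\Psi n)=\int_0^t\Var_\tau n(y)\,d\tau .
\]
By Lemma \ref{heat}(iii), $\partial_tQ_u\le2(\partial_tu,\Phi u)+C[u]^2$. Since $2u\cdot\Delta u\le\Delta|u|^2$,
\[
2(\Delta u,\Phi u)\le\int_0^t\partial_\tau\big(e^{\tau\Delta}|u|^2+|e^{\tau\Delta}u^h|^2\big)(y)\,d\tau\le-|u(y)|^2+C[u]^2 .
\]
Next we use Lemma \ref{mult}, the inequality $\int|g|/|x-y|\lesssim\|\nabla g\|_1$, and $(u\times B)\cdot u=0$:
\begin{align*}
|(u\cdot\nabla u,\LP\Phi u)|&\lesssim\textstyle\int|u|^3|\nabla\cG|+\|u\cdot\nabla u\|_{4/3}\|u\|_4\lesssim\|u\|_4^2\|\nabla u\|,\\
|(nE,\LP\Phi u)|+|(nu\times B,\LP\Phi u)|&\lesssim\|n\|_4\big(\|u\|_{H^1}+\|u\|_8^2\big),\\
|(\dv r_1,\LP\Phi u)|&\lesssim\|r_1\|_p\|\nabla\Phi u\|_{p'}\lesssim\|r_1\|_p\|u\|_{H^1}.
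\end{align*}
All three are of the form $k(t)$, because $\|u\|_8^2\lesssim\|\nabla u\|^{3/2}$. For the remaining force, \eqref{m1} gives
\[
(J\times B,\LP\Phi u)\le-\int\cG\,J\cdot(u\times B)+C[u]\Big(\int(1+\cG)|J|^2\Big)^{1/2}.
\]

For the charge, $\partial_tQ_n=\Var_tn(y)+2(J,\nabla\Psi n)-2(u\cdot\nabla n,\Psi n)$. The first term must not be bounded by $\|\nabla n\|^2$, which is not of the form $k(t)$. Instead we insert Ohm's law in the first inequality of Lemma \ref{heat}(iii):
\[
\Var_tn\lesssim\|E\|^2+\|J\|^2+\|r_2\|^2+\|B\|^2[u]^2 .
\]
Moreover $(J,\nabla\Psi n)\le\int\cG J\cdot\nabla n+C\|J\|\|\nabla n\|$ by \eqref{m2}, and
\[
|(u\cdot\nabla n,\Psi n)|\lesssim\int n^2|u||\nabla\cG|+\|u\|_4\|\nabla n\|\|n\|_4\lesssim\|n\|_4^2\|\nabla u\|+\|u\|_4\|n\|_4\|\nabla n\| .
\]
Put $Q=Q_u+\frac14Q_n$. Since $\frac12\nabla n-u\times B=E-\sigma^{-1}(J-r_2)$, we have shown that
\begin{equation}\label{fixed}
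\partial_tQ+\mu|u(y)|^2+\frac1\sigma\int\cG|J|^2\le\int\cG\,J\cdot E+C\big([u]+\|r_2\|_p\big)\Big(\int\cG|J|^2\Big)^{1/2}+k(t).
\end{equation}

\emph{Step 3: the centre follows a wave.} Let $Z'$ be a free wave with $\int e'=1$. By density we may assume that it belongs to every $H^m$. Put
\[
G=\cG_t*e',\qquad H=\cG_t*S',\qquad\mathcal N(t)=\int Q\,e'\,dy-4(u,H).
\]
Then $|H|\le G$, $\mathcal N(0)=0$ and $\mathcal N\ge-C$. The motion of $e'$ costs
\[
\Big|\int Q\,\partial_te'\Big|\le\|\nabla_yQ\|_\infty\lesssim\|(u,n)\|_6^2\int_0^t\tau^{-5/6}d\tau\lesssim\|\nabla(u,n)\|^{4/3},
\]
which is of the form $k(t)$.

To differentiate $(u,H)$, note that $\partial_tH=h_t*S'-\dv(\cG_t*\mathsf T')$ and $\Delta H=h_t*S'-S'$. Hence
\[
|(u,\partial_tH)|\lesssim[u]+\|u\|_4,\qquad|(\Delta u,H)|\le[u]+\int|u|e' .
\]
The norms $\|H\|_4$, $\|H\|_8$ and $\|\nabla H\|_{p'}$ are bounded. So the products of $\LP H$ with $u\cdot\nabla u$, with $n(E+u\times B)$ and with $\dv r_1$ are of the form $k(t)$. By \eqref{m1}, $|2\LP H-H|\lesssim1$, and thus
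\[
-(J\times B,2\LP H)\le\int J\cdot(H\times B)+C\|J\| .
\]
Integrate \eqref{fixed} against $e'(y)$, add these bounds and use Young's inequality:
\[
\frac{d\mathcal N}{dt}+\frac\mu2\int|u|^2e'+\frac1{2\sigma}\int G|J|^2\le\int J\cdot(GE+H\times B)+k(t).
\]
Because $|H|\le G$,
\[
|GE+H\times B|^2=G^2|E|^2-2G\,H\cdot S+|H\times B|^2\le2G\,(Ge-H\cdot S).
\]
The integral on the right is therefore at most $\frac1{4\sigma}\int G|J|^2+2\sigma\int(Ge-H\cdot S)$. By Lemma \ref{inter} the last term has a bounded time integral. We conclude that
\begin{equation}\label{wt}
\iint\big(|u|^2+\cG_t*|J|^2\big)\,e'\lesssim1+K^{2/3}.
\end{equation}

\emph{Step 4: conclusion.} The supremum over $Z'$ in \eqref{wt} gives $K\lesssim1$. This proves \eqref{fl} and, by transference, the first bound in \eqref{bil}.

For the second bound we may assume that $Z'$ is free. The part $nu$ of $j$ contributes at most $\|w\|_{4,4}\|n\|_{4,4}\||u||B'|\|_{2,2}$. For the part $J$, put $g=|J||B'|$ and write $|w|=e^{t\Delta}|w|-\Delta\cG_t*|w|$. Since $0\le|\xi|^2\widehat{\cG_t}\le1$,
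\[
\int|w|g\lesssim[w]\big(\|g\|_1+(g,\cG_t*g)^{1/2}\big).
\]
By Cauchy-Schwarz, $(g,\cG_t*g)\le\int(\cG_t*|J|^2)|B'|^2$. Now integrate in time and use \eqref{wt}.
\end{proof}

\section{The uniform estimates for the VMB system}

\subsection{The a priori assumption}
Let $\lambda=|\log\eps|$ and $\delta=\eps^{a/3}$. We write $X\preceq Y$ if $X\le C\lambda^CY$. A quantity is \emph{negligible} if it is $O(\eps^c)$ for some $c=c(a)>0$. Constants may depend on $R$, $T$ and $a$, and $\eps$ is small.

Interpolation in \eqref{H} bounds by $C\delta$ the norms $\|D^\alpha W^{in}\|$ for $1\le|\alpha|\le3$, as well as $\|\nu Df^{in}\|$, $\|\nu(f^{in})^\perp\|$ and $\eps\|W^{in}\|_\infty$. With \eqref{VMB} and \eqref{Gam}, this gives
\begin{equation}\label{init}
\sum_{1\le|\alpha|\le3}\|D^\alpha W(0)\|+\|\eps^2\partial_tW(0)\|\lesssim\delta .
\end{equation}
For a solution on $[0,T']$, with $T'\le T$, set
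\begin{align*}
\mathcal X&=\|W\|_{L^\infty H^3_\eps}+\eps^{-1}\|f^\perp\|_{L^2H^3_{\eps,\nu}}+\|\nabla\P f\|_{2,2},\\
\mathcal Y&=\sum_{1\le|\alpha|\le3}\big(\|D^\alpha W\|_{\infty,2}+\eps^{-1}\|D^\alpha f^\perp\|_{2,2,\nu}\big)+\sum_{|\alpha|=1,2}\|\nabla D^\alpha\P f\|_{2,2}+\|\eps\partial_tf^\perp\|_{2,2}.
\end{align*}
Throughout this section we assume
\begin{equation}\label{boot}
\mathcal X\le\lambda^2,\qquad\mathcal Y\le\lambda^2\delta,
\end{equation}
and we shall prove that $\mathcal X\lesssim\lambda$ and $\mathcal Y\lesssim\lambda\delta$.

In the plane, $\eps\|g\|_\infty\preceq\eps\|g\|+\|Dg\|+\|D^2g\|$ and $\eps\|g\|_4^2\lesssim\|g\|\|Dg\|$. Hence \eqref{boot} gives
\begin{equation}\label{c1}
\eps\|(W,DW)\|_{\infty,\infty}+\|(f^\perp,Df)\|_{2,\infty,\nu}+\eps^{-1}\|(D^2f,D^3f)\|_{2,2,\nu}\preceq\delta .
\end{equation}
Interpolate between space derivatives and three velocity derivatives. For $\alpha\ne0$ and $|\alpha|+|\beta|\le3$ we get
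\begin{equation}\label{c2}
\|\partial^\alpha_\beta f\|_{\infty,2}+\eps^{-1}\|\partial^\alpha_\beta f^\perp\|_{2,2,\nu}+\eps\|\nabla_vf\|_{\infty,\infty}+\|\nabla_vf^\perp\|_{2,\infty,\nu}\preceq\delta^{1/3}.
\end{equation}

\subsection{The macroscopic equations}
Let $\mathsf A=(v\otimes v-\frac13|v|^2I)\sqrt Mq_2$ and $\phi=\frac12v(|v|^2-5)\sqrt Mq_2$. We denote by $\hat{\mathsf A},\hat\phi,\hat\psi$ the preimages of $\mathsf A,\phi,\psi$ under $L$ in $(\ker L)^\perp$, and we set
\begin{equation}\label{coef}
\mu=\tfrac1{20}\sum_{i,k}\langle\mathsf A_{ik},\hat{\mathsf A}_{ik}\rangle,\qquad\kappa=\tfrac1{15}\sum_i\langle\phi_i,\hat\phi_i\rangle,\qquad\sigma=\tfrac13\sum_i\langle\psi_i,\hat\psi_i\rangle .
\end{equation}
The moments of \eqref{VMB} are
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\partial_t\rho+\eps^{-1}\dv u=0,\qquad\partial_tn+\dv j=0,\\
&\partial_tu+\eps^{-1}\nabla(\rho+\theta)+\tfrac12\dv\langle\eps^{-1}f^\perp,\mathsf A\rangle=\tfrac12(nE+j\times B),\\
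&\partial_t\theta+\tfrac23\eps^{-1}\dv u+\tfrac13\dv\langle\eps^{-1}f^\perp,\phi\rangle=\tfrac\eps3\,j\cdot E .
\end{aligned}\right.
\end{equation}
With $\mathcal T=v\cdot\nabla-\cK_B-\eps\cJ_E$, the microscopic part solves
\begin{gather}
\eps\partial_tf^\perp+\mathcal Tf^\perp+\eps^{-1}Lf^\perp=\Gamma(f,f)+\mathcal R,\label{micro}\\
\mathcal R=\big(E+u\times B-\tfrac12\nabla n\big)\cdot\psi-\mathsf A:\nabla u-\phi\cdot\nabla\theta+\eps(\cJ_E\P f)^\perp+\P\mathcal Tf^\perp .\notag
\end{gather}
Put $U=\LP u$, $\vartheta=\frac35\theta-\frac25\rho$ and $V=(u-U,\rho+\theta)$. As in the low Mach number limit \cite{DG}, the acoustic part $V$ is removed by dispersion.

\begin{lemma}\label{ac}
$\|V\|_{2,\infty}$ and $\|V\|_{4,4}$ are negligible.
\end{lemma}
\begin{proof}
By \eqref{cons}, $V$ solves the acoustic system with speed $\eps^{-1}\sqrt{5/3}$. Up to bounded multipliers, its source is $\dv g_1+g_2$ with $\|g_1\|_{2,2}+\|g_2\|_{2,1}\preceq1$. Let $V_k$ and $s_k$, for $k=1,2,4,\dots$, be the inhomogeneous Littlewood-Paley pieces of $V$ and of the source. Then $k^{-1}\|s_k\|_{2,2}+k\|V_k\|_{2,2}\preceq1$.

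The Strichartz estimate \cite{GV} states that $\|e^{it|\nabla|}g\|_{L^5L^\infty}\lesssim k^{4/5}\|g\|$ when $g$ has frequencies $O(k)$. On an interval $I$ of length at most $k^{-2}$, with left end $t_I$, it gives
\[
\|V_k\|_{L^2(I;L^\infty)}\lesssim(\eps k)^{1/5}\big(\|V_k(t_I)\|+k^{-1}\|s_k\|_{L^2(I;L^2)}\big).
\]
Cut $[0,T']$ into intervals of length $k^{-2}$, the last one possibly shorter. If $I^-$ precedes $I$, then $\|V_k(t_I)\|\lesssim k\|V_k\|_{L^2(I^-;L^2)}+k^{-1}\|s_k\|_{L^2(I^-;L^2)}$. Summing the squares, we find $\|V_k\|_{2,\infty}\preceq(\eps k)^{1/5}$.

For $k\ge2$ the bound on $\nabla D\P f$ also gives $\|V_k\|_{2,\infty}\lesssim k\|V_k\|_{2,2}\preceq\delta/(\eps k)$. Thus $\|V\|_{2,\infty}\preceq\delta^{1/6}$. The second claim follows by interpolation with $\|V\|_{\infty,2}\preceq1$.
\end{proof}

\begin{proposition}\label{back}
The triple $(U,n,Z)$ solves \eqref{app} with errors that are negligible in $L^2_t(L^2\cap L^p)$, for some $p=p(a)>2$. Moreover
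\begin{equation}\label{B1}
\|(n,Z)\|_{\infty,2}+\|j\|_{2,2}+\|\P f\|_{4,4}\lesssim1,
\end{equation}
and \eqref{bil} holds for the velocity $u$ and the current $j$ of $f$.
\end{proposition}
\begin{proof}
Test \eqref{micro} with $\hat{\mathsf A}$, $\hat\phi$ and $\hat\psi$. By \eqref{boot}--\eqref{c2} and \eqref{Gam}, the terms $\eps\partial_tf^\perp$, $\mathcal Tf^\perp$, $\eps\cJ_E\P f$ and $\Gamma(f+\P f,f^\perp)$ are negligible in $\|\cdot\|_{2,2,1/\nu}$. Use \eqref{GP} and the symmetries of $L$. Up to errors negligible in $L^2_{t,x}$, we obtain
\begin{equation}\label{clos}
\begin{aligned}
\tfrac12\langle\eps^{-1}f^\perp,\mathsf A\rangle&\simeq u\otimes u-\tfrac13|u|^2I-\mu\big(\nabla u+\nabla u^T-\tfrac23(\dv u)I\big),\\
\tfrac15\langle\eps^{-1}f^\perp,\phi\rangle&\simeq u\theta-\kappa\nabla\theta,\\
j&\simeq nu+\sigma\big(E+u\times B-\tfrac12\nabla n\big).
\end{aligned}
\end{equation}
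By Lemma \ref{ac}, we may replace $u$ by $U$ and $\theta$ by $\vartheta$ in the quadratic terms. Applying $\LP$ to the momentum law, we get \eqref{app} with $\|r_i\|_{2,2}$ negligible.

Each $r_i$ is a difference of the two sides of \eqref{clos}, after this replacement. So $\mathcal X\le\lambda^2$ gives the crude bound $\|r_i\|_{2,4}\preceq\eps^{-2}$. By interpolation, $\|r_i\|_{2,p}$ is negligible for some $p>2$. Proposition \ref{key} and Lemma \ref{ac} now give every claim except the bound on $\|\vartheta\|_{4,4}$.

For this, \eqref{cons} and \eqref{clos} give
\begin{equation}\label{temp}
\partial_t\vartheta+U\cdot\nabla\vartheta-\kappa\Delta\vartheta=\tfrac25\kappa\Delta(\rho+\theta)+r_3,
\end{equation}
with $r_3$ negligible in $L^2_tH^{-1}$. Let $\vartheta_1$ solve $(\partial_t-\kappa\Delta)\vartheta_1=\frac25\kappa\Delta(\rho+\theta)$ with zero data. By maximal regularity and Lemma \ref{ac}, $\|\vartheta_1\|_{4,4}$ is negligible. The function $\vartheta-\vartheta_1$ solves the transport-diffusion equation with source $r_3-\dv(U\vartheta_1)$. The energy estimate bounds it in $L^4_{t,x}$.
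\end{proof}

\subsection{The linearized system}
For a function $g$ we denote by $\rho',u',\theta',n',j'$ its moments, defined as for $f$. Let $\|\cS\|_w$ be the supremum of $\|\langle\cS,\chi\rangle\|_{2,2}$ over $|\chi|_{H^1_\nu}\le1$. The next lemma is proved in the appendix.

\begin{lemma}\label{macro}
Suppose that $\eps\partial_tg+v\cdot\nabla g+\eps^{-1}Lg=(b_1+b_2)\cdot\psi+\cS$, with $b_i=b_i(t,x)$ and $\langle\cS,\sqrt Mq_1\rangle=0$. Let $Y_0=\|g\|_{\infty,2}+\eps^{-1}\|g^\perp\|_{2,2,\nu}+\|\cS\|_w$. Then
\begin{gather*}
\|\nabla\Lambda^{-1}(\rho',u',\theta')\|_{2,2}\lesssim Y_0,\qquad\|\nabla\Lambda^{-1}n'\|_{2,2}\lesssim Y_0+\|b_1+b_2\|_{2,2},\\
\|\Pi n'\|_{4,4}\lesssim Y_0+\|b_1\|_{2,2}+\|b_2\|_{4,4/3}.
\end{gather*}
\end{lemma}

\begin{proposition}\label{lin}
Let $W$ be the average of two solutions satisfying \eqref{H} and \eqref{boot}. Let $W'=(g,E',B')\in C_tL^2$, with $\|g\|_{2,2,\nu}<\infty$. Suppose that $Z'$ is a wave with current $j'$ and that
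\begin{equation}\label{LVMB}
\eps\partial_tg+v\cdot\nabla g+\eps^{-1}Lg=E'\cdot\psi+N(W,W')+N(W',W).
\end{equation}
Then
\[
\|W'\|_{\infty,2}+\eps^{-1}\|g^\perp\|_{2,2,\nu}+\lambda^{-1}\|\nabla\Lambda^{-1}\P g\|_{2,2}\lesssim\|W'(0)\| .
\]
\end{proposition}
\begin{proof}
We use only \eqref{bil}, \eqref{c1}, \eqref{c2} and \eqref{B1}, and these bounds pass to averages. Split $g=g^\flat+g^\sharp$ with $g^\flat=\Pi\P g$. With norms taken on $(0,t)$, define
\begin{align*}
Y&=\|W'\|_{\infty,2}+\eps^{-1}\|g^\perp\|_{2,2,\nu},\\
X&=Y+\|g^\flat\|_{4,4}+\tn{\Pi u'}+\lambda^{-1}\|\nabla\Lambda^{-1}\P g\|_{2,2},\\
\Theta&=\|W'(0)\|+\|j'\|_{1,2}+\big\||\P f||g^\flat|\big\|_{2,2}+\|g^\flat\|_{2,4}+\delta^{1/4}X .
\end{align*}
Note that $\|g^\sharp\|_{2,2,\nu}\lesssim\eps\lambda X$ and $\|Z'\|_*\le\Theta$. Any term $\preceq\delta^{1/3}X$ is $\lesssim\Theta$. By \eqref{Gam},
\[
|\Gamma(f,g)|_{1/\nu}\lesssim|\P f||g^\flat|+|f^\perp|_\nu\big(|g|+|g^\flat|\big)+|f||g^\sharp|_\nu ,
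\]
so \eqref{c1} gives $\|\Gamma(f,g)\|_{2,2,1/\nu}\lesssim\Theta$.

\emph{Step 1: $X\lesssim Y+\Theta$.} By \eqref{KP}, Lemma \ref{macro} applies with
\begin{gather*}
b_1=E'+u\times B'+(u'-\Pi u')\times B,\qquad b_2=\Pi u'\times B,\\
\cS=2\Gamma(f,g)+\cK_Bg^\perp+\cK_{B'}f^\perp+\eps\cJ_Eg+\eps\cJ_{E'}f .
\end{gather*}
In $\langle\cS,\chi\rangle$ move the velocity derivatives onto $\chi$. Then \eqref{c1} gives $\|\cS\|_w\lesssim\Theta$. By \eqref{bil} and \eqref{c1}, $\|b_1\|_{2,2}\lesssim\Theta$.

The first bound of the lemma controls $\Pi(\rho',u',\theta')$ in $L^2_tH^1\cap L^4_{t,x}$ by $Y+\Theta$. Consequently
\[
\|b_2\|_{4,4/3}\lesssim Y+\Theta,\qquad\|b_2\|_{2,2}\lesssim\|\Pi u'\|_{2,\infty}\lesssim\lambda(Y+\Theta).
\]
The other two bounds of the lemma now control the terms of $X$ that contain $n'$.

It remains to bound $\|e^{t\Delta}\Pi u'\|_{2,\infty}$. The moments $(\rho',u',\theta')$ solve the linearization of \eqref{cons}. Its singular part is skew-adjoint for the norm $\rho'^2+|u'|^2+\frac32\theta'^2$. Its fluxes are $O(Y)$ in $L^2_{t,x}$, and by \eqref{B1} its forces are $O(Y)$ in $L^2_tL^1_x$. So Lemma \ref{heat}(ii) applies.

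\emph{Step 2: $Y^2\lesssim\Theta(X+\Theta)$.} Since $(\cK_Bg,g)=0$, the energy identity reads
\begin{align*}
\frac12\frac d{dt}\|W'\|^2+\frac{(Lg,g)}{\eps^2}={}&\frac2\eps(\Gamma(f,g),g^\perp)+(u\times B',j')+(\Pi u',j\times B')\\
&+\frac1\eps(\cK_{B'}f^\perp,g^\sharp)+\frac12(q_0E\cdot v\,g,g)+(\cJ_{E'}f,g).
\end{align*}
We bound the time integrals of the six terms.
\begin{itemize}
\item The first is $O(\Theta Y)$.
\item By \eqref{bil}, the second is $O(\Theta Y)$ and the third is $O(\Theta X)$.
\item By \eqref{c2}, the fourth is $\preceq\delta^{1/3}X^2$.
\item The fifth is $\lesssim\|E\|_{\infty,2}\|g^\flat\|_{2,4}^2+\|E\|_{\infty,\infty}\|g^\sharp\|_{2,2,\nu}^2\lesssim\Theta^2$.
\item The sixth is $\lesssim\|E'\|_{\infty,2}\,\big\|(|\P f|+|f^\perp|_{H^1_\nu})|g|_\nu\big\|_{1,2}\lesssim Y\Theta$.
\end{itemize}

\emph{Step 3.} The two steps give $X\lesssim\Theta$. For $I=[t_0,t]$, H\"older's inequality then yields
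\[
X(t)\le CX(t_0)+C\big(|I|^{1/4}+\|\P f\|_{L^4(I\times\R^2)}+\delta^{1/4}\big)X(t).
\]
By \eqref{B1}, $[0,T']$ is a union of $O(1)$ intervals on which the coefficient of $X(t)$ on the right is at most $\frac12$. Since $X(0)=\|W'(0)\|$, the proposition follows.
\end{proof}

The difference of two solutions solves \eqref{LVMB} around their average. The derivatives $DW$ and $\eps^2\partial_tW$ solve it around $W$. We apply the proposition to $W-0$ and to these derivatives, and use \eqref{init}:
\begin{equation}\label{low}
\begin{aligned}
\|W\|_{\infty,2}+\eps^{-1}\|f^\perp\|_{2,2,\nu}+\lambda^{-1}\|\nabla\Lambda^{-1}\P f\|_{2,2}&\lesssim1,\\
\|DW\|_{\infty,2}+\eps^{-1}\|Df^\perp\|_{2,2,\nu}+\lambda^{-1}\|\nabla\Lambda^{-1}D\P f\|_{2,2}+\|\eps\partial_tf^\perp\|_{2,2}&\lesssim\delta .
\end{aligned}
\end{equation}

\subsection{The higher-order space derivatives}
\begin{lemma}\label{high}
$\mathcal Y\lesssim\lambda\delta$ and $\|\nabla\P f\|_{2,2}\lesssim\lambda$.
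\end{lemma}
\begin{proof}
Let $|\alpha|\in\{2,3\}$ and $g=D^\alpha f$. Then
\[
\eps\partial_tg+\mathcal Tg+\eps^{-1}Lg=(D^\alpha E+u\times D^\alpha B)\cdot\psi+\cS_\alpha ,
\]
where $\cS_\alpha$ collects $D^\alpha\Gamma(f,f)$ and the remaining commutator terms. We claim that
\begin{equation}\label{Sa}
\|\cS_\alpha\|_{2,2,1/\nu}\preceq\delta^{4/3}.
\end{equation}
Write $\alpha=\alpha'+\alpha''$.

In $\Gamma(D^{\alpha'}f,D^{\alpha''}f)$ we may assume that $|\alpha'|\le1$. If $|\alpha''|\ge2$, its norm is at most a constant times
\[
\|D^{\alpha'}f\|_{\infty,\infty}\|D^{\alpha''}f\|_{2,2,\nu}+\|D^{\alpha'}f^\perp\|_{2,\infty,\nu}\|D^{\alpha''}f\|_{\infty,2}\preceq\delta^2 .
\]
If $|\alpha'|=|\alpha''|=1$, it is $\lesssim\|Df\|_{2,\infty,\nu}\|Df\|_{\infty,2}\preceq\delta^2$.

The field terms have $\alpha'\ne0$ and are pointwise $\lesssim|D^{\alpha'}Z|\,|D^{\alpha''}f|_{H^1_\nu}$. We use \eqref{c1} and \eqref{c2} as follows.
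\begin{itemize}
\item If $|\alpha''|=2$, put $DZ$ in $L^\infty_{t,x}$.
\item If $|\alpha''|=1$, put $D\P f$ in $L^2_tL^\infty_x$. For the part $Df^\perp$, put both factors in $L^4_x$.
\item If $\alpha''=0$, put $|f^\perp|_{H^1_\nu}$ in $L^2_tL^\infty_x$. The magnetic term with $\P f$ is $(u\times D^\alpha B)\cdot\psi$, which is not part of $\cS_\alpha$. The electric term with $\P f$ carries a factor $\eps$ and is $\preceq\delta^2$.
\end{itemize}
This proves \eqref{Sa}.

Let $Y_\alpha=\|D^\alpha W\|_{\infty,2}+\eps^{-1}\|g^\perp\|_{2,2,\nu}$. By \eqref{c1}, $\eps^{-1}\|g\|_{2,2,\nu}\preceq\delta$. So the time integrals of $\eps^{-1}(\cS_\alpha,g)$ and $(\cJ_Eg,g)$ are $\preceq\delta^{7/3}$, hence $\lesssim\delta^2$. The energy identity and \eqref{bil} give
\[
Y_\alpha^2\lesssim\delta^2+\big(\delta+\|D^\alpha j\|_{1,2}\big)Y_\alpha .
\]
Splitting time into short intervals as before, we get $Y_\alpha\lesssim\delta$.

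Now apply Lemma \ref{macro} with $b_1=D^\alpha E+u\times D^\alpha B+D^\alpha u\times B$ and $b_2=0$. By \eqref{bil} and \eqref{c1}, $\|b_1\|_{2,2}\lesssim\delta$, and so $\|\nabla\Lambda^{-1}D^\alpha\P f\|_{2,2}\lesssim\delta$. Combine this with \eqref{low} and the identity $\|w\|^2=\|\Lambda^{-1}w\|^2+\|\Lambda^{-1}Dw\|^2$.
\end{proof}

\subsection{The velocity derivatives}
\begin{lemma}\label{vel}
$\mathcal X\lesssim\lambda$.
\end{lemma}
\begin{proof}
Only the derivatives $\partial^\alpha_\beta f^\perp$ with $\beta\ne0$ remain, so $|\alpha|\le2$. Apply $\partial^\alpha_\beta$ to \eqref{micro}. We estimate the sources in $\|\cdot\|_{2,2,1/\nu}$.

The function $\mathcal R$ takes its values in a fixed finite-dimensional space of Schwartz functions of $v$. Its linear terms contribute $O(\lambda)$, by \eqref{low} and Lemma \ref{high}. The term $u\times D^\alpha B$ is $O(1)$ by \eqref{bil}, and the other quadratic terms are negligible by \eqref{c1}. In the same way, $\partial^\alpha_\beta\Gamma(\P f,\P f)$ is $O(1)$ by \eqref{B1} and \eqref{c1}.

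In the bound \eqref{Gam} for $\partial^\alpha_\beta\Gamma(f+\P f,f^\perp)$, one factor carries at most one derivative. We put that factor in $L^\infty_x$. By \eqref{c1}, \eqref{c2} and $\mathcal X\le\lambda^2$, the result is negligible.

The commutator of $\partial^\alpha_\beta$ with $\cK_B+\eps\cJ_E$ gives terms $|D^{\alpha'}Z|\,|\partial^{\alpha''}_{\beta'}f^\perp|_\nu$. Either $|\alpha'|\le1$ and $|\alpha''|+|\beta'|\le3$, or $|\alpha'|=2$ and $|\alpha''|+|\beta'|\le2$. They are negligible, by an $L^\infty_x\cdot L^2_x$ bound in the first case and an $L^4_x\cdot L^4_x$ bound in the second. The commutator with $v\cdot\nabla$ consists of terms $\eps^{-1}\partial^{\alpha+e_i}_{\beta-e_i}f^\perp$.

Let $X_m$ be the sum of $\|\partial^\alpha_\beta f^\perp\|_{\infty,2}+\eps^{-1}\|\partial^\alpha_\beta f^\perp\|_{2,2,\nu}$ over $|\beta|=m$ and $|\alpha|\le3-m$. The energy estimate with \eqref{Lb} gives $X_m\lesssim\lambda+\sum_{l<m}X_l$. Since $X_0\lesssim1$, the lemma follows.
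\end{proof}

\subsection{Closing the a priori estimates}
\begin{proof}[Proof of Theorem \ref{T1}]
For small $\eps$, Lemma \ref{loc} provides a local solution, and \eqref{boot} holds for a short time. As long as \eqref{boot} holds, \eqref{c1} and \eqref{c2} imply the smallness condition of Lemma \ref{loc}, so the solution can be continued. Lemmas \ref{high} and \ref{vel} improve \eqref{boot} by a factor $C/\lambda\le\frac12$. By continuity in $T'$, the solution exists and satisfies \eqref{boot} on $[0,T]$.

The bound \eqref{unif} is contained in \eqref{B1} and \eqref{low}. The bound \eqref{lip} is Proposition \ref{lin} for $W_1-W_2$.
\end{proof}

\section{Limit to Leray solutions of the NSFM system with Ohm's law}

\subsection{Compactness}
Take the data of Theorem \ref{T2} and a sequence $\eps\to0$. Translates of solutions are solutions, so \eqref{lip} gives
\[
\sup_{t\le T}\|W_\eps(t,\cdot+y)-W_\eps(t)\|\le C\|W^{in}_\eps(\cdot+y)-W_\eps^{in}\| .
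\]
The data converge in $L^2$, so the right side tends to $0$ with $y$, uniformly along the sequence. By \eqref{cons} and \eqref{unif}, the time derivatives of $(U_\eps,\vartheta_\eps,n_\eps,Z_\eps)$ are bounded in $L^2_tH^{-2}$. Hence a subsequence converges in $C([0,T];L^2_{loc})$, for every $T$, to a limit $(u,\theta,n,Z)$. We may also assume that $j_\eps\rightharpoonup j$ in $L^2_{t,x}$.

Since $V_\eps\to0$ in $L^2_tL^\infty_x$ and $f^\perp_\eps\to0$ in $L^2$, the function $f_\eps$ converges as stated in Theorem \ref{T2}. Every product in \eqref{app} and \eqref{temp}, written in divergence form, has a strongly convergent factor. So the limit solves \eqref{NSFM}. Since $u\theta\in L^2_{t,x}$, also $\nabla\theta\in L^2_{t,x}$.

By weak lower semicontinuity, \eqref{en} gives \eqref{EI}, and the bounds \eqref{fl} and \eqref{bil} pass to the limit. We have thus obtained a Leray solution that satisfies \eqref{bil} on every bounded interval.

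\subsection{Uniqueness}
\begin{proposition}\label{uniq}
Consider two Leray solutions, the first of which satisfies \eqref{bil} on $[0,T]$. Then the first is continuous in $L^2$ and satisfies \eqref{EI} with equality. Their distance in $L^\infty(0,T;L^2)$ is at most $C$ times the distance of their data. Here $C$ depends only on $T$, on the size of the data and on the constants in \eqref{bil}.
\end{proposition}
\begin{proof}
As in Step 1 of Proposition \ref{key}, Lemma \ref{heat} bounds $\|n_i\|_{4,4}$, $\|j_i\|_{2,2}$, $\|Z_i\|_*$ and $\tn{u_i}$ for $i=1,2$. By \eqref{bil} and Ohm's law, $\nabla n_1\in L^2_{t,x}$.

Let $\mathcal P=2(u_1,u_2)+\frac12(n_1,n_2)+(Z_1,Z_2)$. We claim that
\begin{equation}\label{cross}
\frac{d\mathcal P}{dt}=-4\mu(\nabla u_1,\nabla u_2)+\sum_{i\ne l}\int\Big\{u_l\cdot(n_iE_i+j_i\times B_i-2u_i\cdot\nabla u_i)-j_i\cdot\big(E_l-\tfrac12\nabla n_l\big)\Big\}.
\end{equation}
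To prove this, insert a symmetric spatial mollifier $\mathsf S$ in each product of $\mathcal P$, differentiate, and let $\mathsf S$ tend to the identity. Only three limits need comment.
\begin{itemize}
\item The term $\mathsf Su_1\cdot(j_2\times B_2)$. Translates of $Z_2$ are waves, so by \eqref{bil} the product $\mathsf Su_1\times B_2$ is bounded in $L^2_{t,x}$. It therefore converges weakly to $u_1\times B_2$.
\item The term $\mathsf Su_2\cdot(j_1\times B_1)$. It converges by \eqref{bil}, since $\tn{\mathsf Su_2-u_2}\to0$.
\item The term $j_1\cdot\mathsf S\nabla n_2$. Here $\nabla n_2-2u_2\times B_2\in L^2_{t,x}$. The integral of $j_1\cdot\mathsf S(u_2\times B_2)$ converges by \eqref{bil}, since translations are continuous for $\tn\cdot$ and $\|\cdot\|_*$.
\end{itemize}
When the two solutions coincide, \eqref{cross} is the energy equality. Together with weak continuity it gives continuity in $L^2$. The temperature is continuous in $L^2$ by the linear theory.

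For almost every $t$, $n_i\in W^{1,s}_{loc}$ for all $s<2$, and $n_iu_i\cdot(E_i-\sigma^{-1}J_i)=\frac14\dv(n_i^2u_i)$ has integral zero. So in \eqref{EI} we may replace $\sigma^{-1}\|J_i\|^2$ by $\sigma^{-1}(j_i,J_i)-(n_iu_i,E_i)$. Let a prime denote the second solution minus the first, and let $\mathcal E'$ be the energy of $(u',n',Z')$. Add the two energy inequalities and subtract \eqref{cross}:
\begin{multline*}
\mathcal E'(t)+\int_0^t\big(2\mu\|\nabla u'\|^2+\sigma^{-1}\|j'\|^2\big)\le\mathcal E'(0)+\int_0^t\!\!\int\Big\{2(u'\cdot\nabla u')\cdot u_1+\sigma^{-1}j'\cdot(nu)'\\
+u'\cdot(n'E_2+n_1E')+j'\cdot(u_1\times B')-j_1\cdot(u'\times B')\Big\}.
\end{multline*}
With norms on $(0,t)$, put
\begin{gather*}
Y=\|(u',n',Z')\|_{\infty,2}+\|(\nabla u',j')\|_{2,2},\qquad X=Y+\tn{u'}+\|n'\|_{4,4},\\
\Theta=\mathcal E'(0)^{1/2}+\|j'\|_{1,2}+\big\||(u_1,u_2,n_1,n_2)|\,|(u',n')|\big\|_{2,2}+\|(u',n')\|_{2,4}.
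\end{gather*}
By \eqref{bil}, the inequality above gives $Y^2\lesssim\Theta(X+\Theta)$. Apply Lemma \ref{heat}(ii) to $u'$, and Lemma \ref{heat}(i) to $n'$ with $g_2=-\sigma u'\times B_2$. This gives $X\lesssim Y+\Theta$. Step 3 of Proposition \ref{lin} then yields $X\lesssim\mathcal E'(0)^{1/2}$.

Finally, $\theta'$ solves a transport-diffusion equation with source $-\dv(u'\theta_1)$, and $\|u'\theta_1\|_{2,2}\lesssim X$.
\end{proof}

\subsection{Strong convergence}
\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{uniq}, the limit found above is the only Leray solution with its datum. So the whole family converges. Let $t_\eps\to t$. By \eqref{en} and the energy equality for the limit,
\[
\mathcal E_\eps(t_\eps)+\int_0^{t_\eps}\big(2\mu\|\nabla U_\eps\|^2+\sigma^{-1}\|j_\eps-n_\eps U_\eps\|^2\big)\longrightarrow\mathcal E(t)+\int_0^t\big(2\mu\|\nabla u\|^2+\sigma^{-1}\|J\|^2\big).
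\]
Each term is weakly lower semicontinuous, so each one converges. The weak convergences are therefore strong. This gives the convergence of $(U_\eps,n_\eps,Z_\eps)$ in $C([0,T];L^2)$, and of $\nabla U_\eps$ and $j_\eps-n_\eps U_\eps$ in $L^2_{t,x}$. By \eqref{fl} and Ladyzhenskaya's inequality, $U_\eps$ and $n_\eps$ converge in $L^4_{t,x}$. Hence $j_\eps\to j$ in $L^2_{t,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given a finite-energy datum, put $\rho=-\theta$ and mollify all components at the scale $\eps^{1/2}$. Let $F^{\pm,in}_\eps$ be the Maxwellian with density $1+\eps(\rho_\eps\pm\frac12n_\eps)$, velocity $\eps u_\eps$ and temperature $1+\eps\theta_\eps$. The Gauss laws hold exactly.

Each mollified component $w_\eps$ satisfies $\eps\|w_\eps\|_\infty\lesssim\eps^{1/2}$ and $\|D^\alpha w_\eps\|\lesssim\eps^{|\alpha|/2}$. By Taylor's formula the kinetic data converge in $L^2$. They satisfy \eqref{H} with $a=\frac12$ and with $R$ depending only on the $L^2$ norm of the datum. Theorem \ref{T2} and Proposition \ref{uniq} now give all the assertions.
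\end{proof}

\appendix
\section{Appendix}

\subsection{Properties of the collision operator}
We use the following standard facts for hard spheres; see \cite{Gla,Guo,JLuo}. The operator $L$ is self-adjoint and commutes with rotations and with the exchange of the two species. It is the sum of a compact operator and of a multiplication by a function comparable to $\nu$. It satisfies
\begin{gather}
|g^\perp|_\nu^2\lesssim\langle Lg,g\rangle\lesssim|g^\perp|_\nu^2,\notag\\
\sum_{|\beta|=m}\langle\partial_\beta Lg,\partial_\beta g\rangle\ge c\sum_{|\beta|=m}|\partial_\beta g|_\nu^2-C\sum_{|\beta|<m}|\partial_\beta g|_\nu^2\qquad(m\ge1).\label{Lb}
\end{gather}
The functions $\hat{\mathsf A},\hat\phi,\hat\psi$ belong to $H^1_\nu$. The map $\Gamma$ takes values in $(\ker L)^\perp$, and
\begin{equation}\label{Gam}
\begin{gathered}
|\partial_\beta\Gamma(f,g)|_{1/\nu}\lesssim\sum_{|\beta_1|+|\beta_2|\le|\beta|}\big(|\partial_{\beta_1}f|\,|\partial_{\beta_2}g|_\nu+|\partial_{\beta_1}f|_\nu|\partial_{\beta_2}g|\big),\\
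|\Gamma(f,f)|\lesssim|f|\,|\nu f| .
\end{gathered}
\end{equation}
Expanding the identity $Q=0$ to second order along Maxwellians gives, with the square taken componentwise,
\begin{equation}\label{GP}
\Gamma(\P f,\P f)=\tfrac12L\big((\P f)^2/\sqrt M\big).
\end{equation}

\subsection{Local existence}
\begin{lemma}\label{loc}
There is $\eta_0>0$, independent of $\eps$, with the following property. Let $W^{in}\in H^3_\eps$ satisfy the Gauss laws and $\eps\|\partial^\alpha_\beta W^{in}\|_\infty\le\eta_0$ for $|\alpha|+|\beta|\le1$. Then \eqref{VMB} has a unique local solution $W\in C_tH^3_\eps$ with $f\in L^2_tH^3_{\eps,\nu}$. It can be continued as long as these norms stay finite and the smallness condition persists. If $\partial_tW(0)\in L^2$, then $\partial_tW\in C_tL^2$ and $\|\partial_tf\|_{2,2,\nu}<\infty$.
\end{lemma}
\begin{proof}
For fixed $\eps$ this is the iteration of \cite{Guo}, which also preserves the sign of $F^\pm$. We explain why smallness in $H^3_\eps$ is not needed. Write the iterates as $W^0+w$, where $W^0$ is a fixed Schwartz function very close to $W^{in}$ in $H^3_\eps$. Estimate $w$ in $L^\infty H^3_\eps$, and its kinetic part in $L^2H^3_{\eps,\nu}$, on $[0,t_0]$. There are three kinds of terms.
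\begin{itemize}
\item Terms quadratic in $w$ are treated as for small data.
\item Terms in which the weight $\nu$ falls on $W^0$, or is not needed, gain a factor $t_0^{1/2}$.
\item The other terms are linear in $w$. If at most one derivative falls on $W^0$, their coefficient is $O(\eta_0)$, and the dissipation absorbs them. Otherwise they are of lower order by the Gagliardo-Nirenberg inequalities, with constants depending only on $\|W^{in}\|_{H^3_\eps}$. They are absorbed by giving large weights to the energies of lower order.
\end{itemize}
So the iterates stay in a small ball for small $t_0$. The same estimate at order zero gives their convergence, and uniqueness. Applied to difference quotients in time, it gives the last assertion.

If the norms stay finite up to a time $T'$, each $\partial^\alpha_\beta f$ solves a linear transport equation whose source has finite norm $\|\cdot\|_{2,2,1/\nu}$. Hence $W$ is continuous in $H^3_\eps$ up to $T'$, and the construction can be restarted there.
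\end{proof}

\subsection{The proof of Lemma \ref{macro}}
\begin{proof}
The even part $s=\frac12(g^++g^-)$ solves $\eps\partial_ts+v\cdot\nabla s=r$, where $r$ is the even part of $\cS-\eps^{-1}Lg$. The term $(b_1+b_2)\cdot\psi$ is odd and does not appear. Let $P_0$ be the projection on the span of $(1,v,|v|^2)\sqrt M$. Then $P_0s$ has coordinates $(\rho',u',\theta')$, and $|s-P_0s|\lesssim|g^\perp|$.

We use Kawashima's compensating function \cite{Kaw,Gla}. It is a bounded family of skew-adjoint operators $\mathsf K(\omega)$, $|\omega|=1$, acting within a fixed finite-dimensional space of polynomials times $\sqrt M$, such that
\[
\operatorname{Re}\langle\mathsf K(\omega)(v\cdot\omega)s,s\rangle\ge c|P_0s|^2-C|s-P_0s|^2 .
\]
Let $\mathcal Fs$ be the Fourier transform of $s$ in $x$, and put
\[
I_1=-\int\frac{\eps|\xi|}{1+\eps^2|\xi|^2}\,\big\langle i\mathsf K(\xi/|\xi|)\mathcal Fs,\mathcal Fs\big\rangle\,d\xi .
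\]
Then $|I_1|\lesssim\|g\|^2$, and
\[
\frac{dI_1}{dt}+c\|\nabla\Lambda^{-1}P_0s\|^2\lesssim\eps^{-2}\|g^\perp\|^2+\sum_\chi\|\langle r,\chi\rangle\|^2,
\]
where $\chi$ runs over a basis of the finite-dimensional space. This proves the first bound.

For the charge we have $\partial_tn'+\dv j'=0$. Put $z=\langle g^\perp,\hat\psi\rangle$, and test the equation with $\hat\psi$:
\begin{equation}\label{ohm}
\eps\partial_tz+\tfrac\sigma2\nabla n'+\langle v\cdot\nabla g^\perp,\hat\psi\rangle+j'=\sigma(b_1+b_2)+\langle\cS,\hat\psi\rangle .
\end{equation}
The functional $I_2=\eps(z,\Lambda^{-2}\nabla n')$ is $O(\|g\|^2)$. The operator $\nabla\Lambda^{-1}$ has norm at most $\eps^{-1}$, so
\[
\frac{dI_2}{dt}+\frac\sigma4\|\nabla\Lambda^{-1}n'\|^2\lesssim\eps^{-2}\big\||g^\perp|_\nu\big\|^2+\|b_1+b_2\|^2+\|\langle\cS,\hat\psi\rangle\|^2 .
\]
This proves the second bound.

Finally let $m=\Pi(n'-\eps\dv z)$. By \eqref{ohm},
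\[
\partial_tm-\tfrac\sigma2\Delta m=\dv\Pi\Big(\tfrac\sigma2\eps\nabla\dv z+\langle v\cdot\nabla g^\perp,\hat\psi\rangle-\langle\cS,\hat\psi\rangle-\sigma b_1-\sigma b_2\Big).
\]
After the cutoff $\Pi$, the first three terms in the parentheses are $O(Y_0)$ in $L^2_{t,x}$. So Lemma \ref{heat}(i) gives the third bound for $m$. By Ladyzhenskaya's inequality,
\[
\|m-\Pi n'\|_{4,4}^2\lesssim\|z\|_{\infty,2}\,\eps^{-1}\|z\|_{2,2}\lesssim Y_0^2 .
\]
This completes the proof.
\end{proof}

\end{document}
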